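# Three arcs on a circle: a short proof that Max-Cut is Goemans–Williamson hard on 3-colorable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoshal, Huang, Lee, Makarychev and Makarychev proved, assuming the Unique Games Conjecture, that the Goemans–Williamson ratio for Max-Cut is optimal on 3-colorable graphs, even when the coloring is given. The core of their proof is a three-variable Gaussian optimization problem, which they solve by calculus. We replace that analysis with a few linear inequalities about three arcs on a circle. The argument works for a triangle with arbitrary weights. As a result, one short reduction proves their theorem together with both of their hardness theorems for graphs with large independent sets.

## 1. Introduction

Graphs have nonnegative edge weights summing to 1, and $w(S,S^c)$ is the weight of the cut defined by $S$. Let $\rho^*\approx-0.689$ minimize $2\arccos\rho/(\pi(1-\rho))$, and put
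$$
c^*=\frac{1-\rho^*}{2}\approx0.845,\qquad s^*=\frac{\arccos\rho^*}{\pi}\approx0.742,\qquad \alpha^*=\frac{2\rho^*}{\rho^*-1}\approx0.816 .
$$

### Previous results

Goemans and Williamson [GW] approximate Max-Cut within the ratio $s^*/c^*\approx0.8786$. Khot, Kindler, Mossel and O'Donnell [KKMO], using the Majority Is Stablest theorem [MOO], showed that this ratio is optimal under Khot's Unique Games Conjecture (UGC) [K]. The theorem we reprove says that a 3-coloring does not help.

**Theorem A** [GHLMM]. *Assume UGC. For every small $\eta>0$, given a weighted graph together with a proper 3-coloring, it is NP-hard to distinguish between the following cases.*

- *YES: some cut has weight at least $c^*-\eta$.*
- *NO: every cut has weight at most $s^*+\eta$.*

The same paper proves two companion theorems by separate arguments.

**Theorem B** [GHLMM]. *Assuming UGC, the same gap is NP-hard for graphs given together with an independent set $I$ such that $w(I,I^c)=s^*-\eta$.*

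**Theorem C** [GHLMM]. *Assuming UGC, the same gap is NP-hard when the YES case also promises a hidden independent set $I$ with $w(I,I^c)\ge\alpha^*-\eta$.*

I know of no other proofs of these theorems. Recent preprints of OpenAI give a proof of UGC [O1] and a direct proof of optimal Max-Cut hardness on general graphs [O2]. Neither is used here. Given [O1], the hypothesis UGC can be dropped throughout.

The paper [GHLMM] also gives an algorithm, verified by interval arithmetic, which shows that $\alpha^*$ is optimal in Theorem C. That is a separate result, and we neither use nor reprove it.

### What is new

We prove Theorems A, B and C together, in the following stronger form.

**Theorem 1.** *Fix $r,\eta\in(0,1)$ and nonnegative numbers $\lambda_{12},\lambda_{13},\lambda_{23}$ with sum 1 and minimum $\lambda_{\min}$. Put*
$$
c=\frac{1+r}{2},\qquad s=\frac{\arccos(-r)}{\pi},\qquad \alpha=\frac{2r}{1+r},\qquad M=\max\{s,\;1-\lambda_{\min}\}.
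$$
*Assuming UGC, there is a polynomial-time reduction from 3SAT to weighted graphs with the following properties.*

1. *The graph comes with a proper 3-coloring $C_1,C_2,C_3$. The edges between $C_i$ and $C_j$ have total weight exactly $\lambda_{ij}$.*
2. *If the formula is satisfiable, there is a cut of weight at least $c-\eta$, and an independent set $I$ with $w(I,I^c)\ge\alpha-\eta$.*
3. *If the formula is unsatisfiable, every cut has weight at most $M+\eta$.*

**Deduction of Theorems A, B and C.** Take $r=-\rho^*$, so that $(c,s,\alpha)=(c^*,s^*,\alpha^*)$. If all $\lambda_{ij}=1/3$, then $M=s^*$ because $s^*>2/3$. This gives A and C.

For B, let $\beta=s^*-\eta$, with $\eta$ small enough that $\beta\ge2/3$. Take $\lambda_{12}=\lambda_{13}=\beta/2$ and $\lambda_{23}=1-\beta$. Then $1-\lambda_{\min}=\beta$, so again $M=s^*$. The given independent set $C_1$ satisfies $w(C_1,C_1^c)=\beta$. ∎

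The second choice of weights shows that a single family of graphs satisfies all three theorems.

As in [GHLMM], edge weights may involve fixed real constants. They are rational if $r$ and the $\lambda_{ij}$ are rational, and $c,s,\alpha,M$ depend continuously on these parameters.

**Comparison with the original proofs.** The new ingredient is Lemma 2. It replaces three separate arguments in [GHLMM]:

- For Theorem A, it replaces the differentiation of bivariate normal probabilities, the classification of interior stationary points, and the boundary analysis (their Section 6).
- For Theorem B, it replaces a second stationary-point analysis, which needs the monotonicity of a ratio of error functions (their Section 9).
- For Theorem C, it replaces the appeal to convexity of Gaussian quadrant probabilities (their Section 7).

The rest is the standard long-code reduction of [KKMO], written out in full. Taking three copies of the long code, and taking a product with an independent-set test, are both ideas of [GHLMM].

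We cite one analytic result, Mossel's two-function form of Majority Is Stablest, which all three original proofs also use. It compares two functions with two Gaussian half-lines of the same means. The difficulty specific to 3-colorable graphs is that the three color classes can have three different means, and Lemma 2 resolves this from scratch.

The parameters of Theorem 1 are fixed from now on.

## 2. Three arcs

Let $Z,Z'$ be jointly Gaussian standard variables with correlation $-r=\cos\pi s$.

**Lemma 2.** *For thresholds $t_1,t_2,t_3\in[-\infty,\infty]$, let $D_{ij}$ be the probability that exactly one of the events $Z\ge t_i$ and $Z'\ge t_j$ occurs. Then*
$$
\sum_{i<j}\lambda_{ij}D_{ij}\le M .
$$

*Proof.* Since $D_{ij}=D_{ji}$, we may relabel so that $t_1\ge t_2\ge t_3$. In polar coordinates,
$$
Z=L\cos\pi\Theta,\qquad Z'=L\cos\pi(\Theta-s),
$$
where $\Theta$ is uniform on the circle $\mathbb R/2\mathbb Z$ and independent of the radius $L>0$. It suffices to prove the bound for each fixed $L$. Write $d_{ij}$ for the conditional version of $D_{ij}$.

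Up to a null set, the event $Z\ge t_i$ is an arc $A_i=[-p_i,p_i]$ of probability $p_i$, where $0\le p_1\le p_2\le p_3\le1$. The event $Z'\ge t_j$ is the rotated arc $A_j+s$. So $d_{ij}$ is the probability of the symmetric difference of $A_i$ and $A_j+s$.

This symmetric difference is swept out when the endpoints of the first arc are moved to those of the second. Hence, for $i<j$,
$$
d_{ij}\le\frac{|s-(p_j-p_i)|+|s+(p_j-p_i)|}{2}=\max\{s,\;p_j-p_i\}. \tag{1}
$$

If $p_3-p_1\le s$, then all three $d_{ij}$ are at most $s$, and we are done. Otherwise,
$$
d_{13}\le p_3-p_1,\qquad d_{12}\le p_1+p_2,\qquad d_{23}\le(1-p_2)+(1-p_3).
$$
The first inequality is (1). The other two are union bounds, applied to the arcs and to their complements respectively. The right-hand sides add up to 2, so
$$
1-\sum_{i<j}\lambda_{ij}d_{ij}=\sum_{i<j}\lambda_{ij}(1-d_{ij})\ge\lambda_{\min}\sum_{i<j}(1-d_{ij})\ge\lambda_{\min}. \qquad ∎
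$$

When all thresholds are zero, passing to a uniform angle is the classical proof of Sheppard's formula, familiar from [GW].

## 3. The test

### The distribution

Draw two independent pairs of bits:

- $(a,a')$ is $(0,1)$ or $(1,0)$ with probability $c/2$ each, and $(0,0)$ or $(1,1)$ with probability $(1-c)/2$ each.
- $(b,b')$ is $(0,1)$ or $(1,0)$ with probability $\alpha/2$ each, and $(0,0)$ otherwise.

The second pair serves only to produce the hidden independent set. Both pairs have correlation $-r$, since
$$
1-2c=-r=-\frac{\alpha}{2-\alpha}.
$$

Let $\Omega=\{0,1\}^2$, equipped with the common law of $(a,b)$ and $(a',b')$. Let $X,Y\in\Omega^R$ be such that the pairs $(X_k,Y_k)$ are independent copies of $((a,b),(a',b'))$. For $f,g:\Omega^R\to[0,1]$, put
$$
\operatorname{Cut}(f,g)=\mathbb E\big[f(X)+g(Y)-2f(X)g(Y)\big].
$$

### Fourier notation

Let $\chi_1,\chi_2$ be the two coordinate functions on $\Omega$, normalized to have mean 0 and variance 1. Let $\chi_0=1$ and $\chi_3=\chi_1\chi_2$. The products
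$$
\chi_\sigma(x)=\prod_k\chi_{\sigma_k}(x_k),\qquad \sigma\in\{0,1,2,3\}^R,
$$
form an orthonormal basis. Write $\hat f(\sigma)$ for the coefficients of $f$, and $|\sigma|$ for the number of nonzero entries of $\sigma$. By independence,
$$
\mathbb E\,f(X)g(Y)=\sum_\sigma\kappa_\sigma\hat f(\sigma)\hat g(\sigma),\qquad |\kappa_\sigma|\le r^{|\sigma|}, \tag{2}
$$
where $\kappa_\sigma=\prod_k\kappa_{\sigma_k}$ and $(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(1,-r,-r,r^2)$.

The influence of coordinate $k$ is the expected variance of $f$ in that coordinate:
$$
\operatorname{Inf}_k f=\sum_{\sigma:\,\sigma_k\ne0}\hat f(\sigma)^2 .
$$
It is a convex function of $f$.

Set $\gamma=\eta(1-r)/16$. Let $Tf(x)$ be the expected value of $f$ after each coordinate of $x$ is independently resampled with probability $\gamma$. The operator $T$ preserves means and the range $[0,1]$, and it multiplies $\hat f(\sigma)$ by $(1-\gamma)^{|\sigma|}$.

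We will twice use the bound $dq^d\le1/(1-q)$, valid for $0<q<1$ and integers $d\ge0$. First, for $f:\Omega^R\to[0,1]$ it gives
$$
\sum_k\operatorname{Inf}_k(Tf)=\sum_\sigma|\sigma|(1-\gamma)^{2|\sigma|}\hat f(\sigma)^2\le\frac1\gamma. \tag{3}
$$

### Functions with small influences

**Mossel's theorem** ([M, Theorem 1.14], lower bound for two functions). *Let $(X_1,Y_1)$ be a pair of random variables with finite range. Suppose that $\operatorname{Cov}(\phi(X_1),\psi(Y_1))\le r$ whenever $\phi(X_1)$ and $\psi(Y_1)$ have variance 1. Then for every $\varepsilon>0$ there is $\tau>0$ such that the following holds for all $R$. If $(X,Y)$ consists of $R$ independent copies of the pair, and $f,g$ are $[0,1]$-valued functions with all influences at most $\tau$, then*
$$
\mathbb E\,f(X)g(Y)\ge\Pr[Z\ge t,\ Z'\ge t']-\varepsilon .
$$
*Here $Z,Z'$ are standard Gaussians with correlation $-r$, and the thresholds satisfy $\Pr[Z\ge t]=\mathbb Ef$ and $\Pr[Z'\ge t']=\mathbb Eg$.*

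Our pair satisfies the covariance hypothesis, by (2) with $R=1$ and Cauchy–Schwarz. Fix $\tau\in(0,1)$ as given by the theorem for $\varepsilon=\eta/8$.

**Lemma 3.** *Suppose $g_1,g_2,g_3:\Omega^R\to[0,1]$ satisfy $\operatorname{Inf}_k(Tg_i)\le\tau$ for all $i,k$. Then*
$$
\sum_{i<j}\lambda_{ij}\operatorname{Cut}(g_i,g_j)\le M+\eta/2 .
$$

*Proof.* We begin with the usual smoothing step from [MOO, M]. By (2) and Cauchy–Schwarz,
$$
\big|\mathbb E\,g_i(X)g_j(Y)-\mathbb E\,Tg_i(X)\,Tg_j(Y)\big|
\le\max_{d\ge0}r^d\big(1-(1-\gamma)^{2d}\big)
\le 2\gamma\max_{d\ge0}dr^d\le\frac\eta8 .
$$
Choose $t_i$ with $\Pr[Z\ge t_i]=\mathbb Eg_i$. Mossel's theorem, applied to $Tg_i$ and $Tg_j$, now gives
$$
\mathbb E\,g_i(X)g_j(Y)\ge\Pr[Z\ge t_i,\ Z'\ge t_j]-\eta/4 .
$$
Thus $\operatorname{Cut}(g_i,g_j)\le D_{ij}+\eta/2$, and Lemma 2 finishes the proof. ∎

## 4. Proof of Theorem 1

A *unique game* is an explicitly given probability distribution on constraints $(u,v,\pi)$. Here $u\in U$ and $v\in V$, the sets $U$ and $V$ are disjoint, and $\pi$ is a permutation of $[R]$. A labeling $\ell:U\cup V\to[R]$ satisfies the constraint if $\ell(u)=\pi(\ell(v))$. The *value* of the game is the largest probability with which a labeling satisfies a random constraint.

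UGC states that for every $\delta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\delta$ from value at most $\delta$. Following Khot and Regev [KR], we may strengthen the YES case to:

> $(\ast)$ Some labeling satisfies every constraint with $v\in V'$, for a set $V'\subseteq V$ with $\Pr[v\in V']\ge1-\delta$.

This strengthening matters only for the hidden independent set. The appendix gives its short proof. We take $\delta=\eta\gamma\tau/6$, so in particular $2\delta\le\eta$.

### The graph

The vertex set is $V\times\Omega^R\times\{1,2,3\}$, and the last coordinate is the color. For $x\in\Omega^R$, write $(x\circ\pi)_k=x_{\pi(k)}$. The weight of an edge is the probability that the following procedure outputs it. Pairs of probability zero are not edges.

1. Draw $u$ from its marginal. Conditionally on $u$, draw two independent constraints $(u,v,\pi)$ and $(u,v',\pi')$.
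2. Independently, draw $(X,Y)$ as in Section 3, and draw a pair $i<j$ with probability $\lambda_{ij}$.
3. Output the edge joining $(v,X\circ\pi,i)$ to $(v',Y\circ\pi',j)$.

Since $R$ is constant, the graph can be built in polynomial time. Property 1 holds by construction.

### Completeness

Take $\ell$ and $V'$ as in $(\ast)$, and define
$$
\begin{aligned}
S&=\{(v,x,i):\text{the first bit of }x_{\ell(v)}\text{ is }1\},\\
I&=\{(v,x,i):v\in V'\text{ and the second bit of }x_{\ell(v)}\text{ is }1\}.
\end{aligned}
$$
With probability at least $1-2\delta$, both $v$ and $v'$ lie in $V'$. For any such outcome of step 1,
$$
(X\circ\pi)_{\ell(v)}=X_{\ell(u)},\qquad (Y\circ\pi')_{\ell(v')}=Y_{\ell(u)} .
$$
The edge is then cut by $S$ with probability $\Pr[a\ne a']=c$, and by $I$ with probability $\Pr[b\ne b']=\alpha$. Hence $w(S,S^c)\ge c-\eta$ and $w(I,I^c)\ge\alpha-\eta$.

An edge inside $I$ would require $v,v'\in V'$ and $(b,b')=(1,1)$ in coordinate $\ell(u)$. This has probability zero, so $I$ is independent. Property 2 follows.

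### Soundness

Suppose the game has value at most $\delta$. Fix any vertex set $S$, and put
$$
f_{v,i}(x)=\mathbf 1_S(v,x,i),\qquad g_{u,i}(x)=\mathbb E_{(v,\pi)\mid u}\,f_{v,i}(x\circ\pi).
$$
The two constraints in step 1 are independent given $u$, so
$$
w(S,S^c)=\mathbb E_u\sum_{i<j}\lambda_{ij}\operatorname{Cut}(g_{u,i},g_{u,j}). \tag{4}
$$

Call $u$ *bad* if $\operatorname{Inf}_k(Tg_{u,i})>\tau$ for some $i$ and $k$. Label each bad $u$ with such a $k$, and label the rest of $U$ arbitrarily. Label each $v\in V$ at random, giving each label $m$ probability at least
$$
\frac\gamma3\sum_{i=1}^3\operatorname{Inf}_m(Tf_{v,i}).
$$
This is possible because these numbers sum to at most 1, by (3).

Let $u$ be bad, with witnesses $i$ and $k=\ell(u)$. A random constraint at $u$ is satisfied with probability at least
$$
\frac\gamma3\,\mathbb E_{(v,\pi)\mid u}\operatorname{Inf}_{\pi^{-1}(k)}(Tf_{v,i})\ \ge\ \frac\gamma3\operatorname{Inf}_k(Tg_{u,i})\ >\ \frac{\gamma\tau}{3}.
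$$
The first inequality holds because influence is convex and $T$ commutes with averaging and with permuting coordinates. Since the game has value at most $\delta$,
$$
\Pr[u\text{ is bad}]\le\frac{3\delta}{\gamma\tau}=\frac\eta2 .
$$

The sum in (4) is always at most 1. By Lemma 3, it is at most $M+\eta/2$ when $u$ is not bad. Therefore $w(S,S^c)\le M+\eta$, which is Property 3. This proves Theorem 1. ∎

**Remark (sharpness).** For $r=-\rho^*$, the bound $M$ is optimal for every choice of the $\lambda_{ij}$, unless P = NP. In the YES case, the Goemans–Williamson relaxation certifies a cut of weight at least $s^*-\eta$. In every case, one of the three given color classes defines a cut of weight $1-\lambda_{\min}$.

## Appendix: the strengthened YES case

We use the neighbor-sampling idea of [KR]. Given $\delta\in(0,1)$, put $d=\lceil2/\delta^2\rceil$ and $\delta_0=\delta/d$. Start from a game whose value is either at least $1-\delta_0$ or at most $\delta_0$.

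Draw $v$, and then draw $d$ independent constraints $(u_j,v,\pi_j)$ conditionally on $v$. Regard the whole tuple as a new vertex $\hat v$, and output the constraint $(u_j,\hat v,\pi_j)$ for a uniform $j\in[d]$. The new game has polynomial size.

In the YES case, give $\hat v$ the label of $v$. All $d$ of its constraints are satisfied with probability at least $1-d\delta_0=1-\delta$. This is $(\ast)$.

In the NO case, fix a labeling $\ell$ of the new game. Let $q_v$ be the law of $\pi^{-1}(\ell(u))$ for a random original constraint at $v$. Labeling each $v$ by a most likely value of $q_v$ shows that $\mathbb E_v\max_kq_v(k)\le\delta_0$.

Let $p$ be the fraction of the $d$ constraints at $\hat v$ that $\ell$ satisfies. Then $p^2$ is at most the fraction of pairs $(j,j')\in[d]^2$ with $\pi_j^{-1}(\ell(u_j))=\pi_{j'}^{-1}(\ell(u_{j'}))$. Hence
$$
(\mathbb Ep)^2\le\mathbb Ep^2\le\frac1d+\mathbb E_v\sum_kq_v(k)^2\le\frac1d+\delta_0\le\delta^2 .
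$$
So the new game has value at most $\delta$. ∎
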